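\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof of the Colding--Naber Characterization of Tangent Cones of Noncollapsed Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{X_s\}$ be a smooth connected family of closed Riemannian $(n-1)$-manifolds of equal volume with $\Ric\geq n-2$, one of which is Ricci closable. Colding and Naber showed that the Gromov--Hausdorff closure of this family is the set of cross sections of the tangent cones at a point of some noncollapsed limit of $n$-manifolds with $\Ric\geq 0$. We give a short proof. We use metrics $h^{-2}dr^2+r^2g(h)$, in which a single function $h$ determines both the slope of the cone and its cross section. Such a metric has nonnegative Ricci curvature whenever $h$ is nonincreasing and varies slowly enough in $\log r$. Taking $h$ to be a staircase gives the limit space, and inserting a cap at one of the flat steps gives a smooth approximation of it.
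\end{abstract}

\section{Introduction}

Suppose that $(M^n_\alpha,g_\alpha,p_\alpha)\stackrel{GH}{\rightarrow}(Y,d_Y,p)$, where the $M_\alpha$ are complete Riemannian manifolds with
\begin{align}\label{e:lower}
\Ric(M_\alpha)\geq -(n-1)g_\alpha
\end{align}
and
\begin{align}\label{e:noncollapsed}
\Vol(B_1(p_\alpha))\geq v>0\, .
\end{align}
A tangent cone of $Y$ at $p$ is a pointed limit of $(Y,\lambda_i^{-1}d_Y,p)$ with $\lambda_i\to 0$. Cheeger and Colding \cite{ChC1}, \cite{ChC2} proved that each such limit is the metric cone $C(Z)$ over a compact space $Z$ of diameter at most $\pi$, based at its vertex. The cross section $Z$ can depend on the sequence $\lambda_i$; see \cite{ChC2} and also \cite{P}. Following \cite{CN}, we write $\overline\Omega_{Y,p}$ for the set of isometry classes of the cross sections that occur.

There are two basic restrictions on this set. Its members $X_s$ all have the same volume \cite{ChC2},
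\begin{align}\label{e:volume}
\Vol(X_s)=V\leq \Vol(S^{n-1}(1))\, ,
\end{align}
and the smooth ones satisfy
\begin{align}\label{e:ricci}
\Ric(X_s)\geq n-2\, .
\end{align}
For a converse one also needs some way of smoothing a vertex. Colding and Naber introduced the following condition for this purpose. All manifolds below are connected.

\begin{definition}\label{d:closable}
A closed Riemannian manifold $(X^{n-1},g)$ is \emph{Ricci closable} if for each $\epsilon\in(0,1)$ there is a complete manifold $N^n_\epsilon$ with $\Ric\geq 0$ which, outside a compact set, is isometric to the annulus $A_{1,\infty}$ of the cone $C(X,(1-\epsilon)g)$.
\end{definition}

\begin{remark}
In \cite{CN} the compact set is written as a unit ball. We put no condition on its shape, which can only weaken the hypothesis. This is also the form in which closability is checked in the examples of \cite{CN} and \cite{R}.
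\end{remark}

The purpose of this note is to give a simpler proof of their main result, \cite[Theorem 1.1]{CN}.

\begin{theorem}[Colding--Naber]\label{t:main}
Let $n\geq 3$, and let $X_s=(X^{n-1},g_s)$, $s\in\Omega$, be a smooth family of closed Riemannian manifolds parametrized by a connected manifold $\Omega$. Assume that \eqref{e:volume} and \eqref{e:ricci} hold and that some $X_{s_0}$ is Ricci closable. Then there are complete manifolds $(M^n_\alpha,g_\alpha,p_\alpha)\stackrel{GH}{\rightarrow}(Y,d_Y,p)$, with $\Ric(M_\alpha)\geq 0$ and satisfying \eqref{e:noncollapsed}, such that $\overline\Omega_{Y,p}$ is the Gromov--Hausdorff closure $\overline{\{X_s\}}$.
\end{theorem}

The closure may contain singular spaces, and this is where the applications come from. In \cite{CN} the theorem is used to produce a point whose tangent cones split off Euclidean factors of different dimensions, and a point whose tangent cones are not homeomorphic. Reiser \cite{R} used it to obtain many more examples of the second kind.

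The original proof works with a metric $dr^2+r^2h(r)^2g(f(r))$. There $g(\cdot)$ is a curve in the family, reparametrized so that its derivatives are uniformly bounded, and $h$ and $f$ are explicit iterated logarithms. Their rates are balanced against each other in a curvature estimate that is uniform as $r\to 0$. The construction is then repeated with a different curve for each $M_\alpha$.

We make two changes. First, we parametrize the curve of cross sections by the slope $h$ itself, so that the cross section moves only when the slope drops. Second, we put $h$ in front of $dr^2$, so that the metric is
\begin{align}\label{e:ansatz}
\bar g=\frac{dr^2}{h^2}+r^2g(h)\, ,\qquad h=h(\log r)\, .
\end{align}
The radial Ricci curvature is then a positive multiple of $-\dot h$ up to a term quadratic in $\dot h$, and the mixed Ricci curvature is a multiple of $\dot h$. So the only requirement is that $h$ be nonincreasing and slow. There are no rates to balance, and every constant comes from compactness of a piece of the curve. Moreover $h$ is free to stop, and where it stops $\bar g$ is an exact cone. Hence each $M_\alpha$ can be taken to be $Y$ itself with one small ball replaced. Unlike \cite{CN}, we obtain no explicit rate at which the cross sections vary; the theorem does not ask for one.

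Several ingredients are borrowed. Slow variation of the cross section goes back to Perelman \cite{P}. From \cite{CN} we take the overall strategy: follow a curve that keeps returning to every part of $\Omega$, fix the volume form by Moser's method \cite{Mo}, and pay for the deformation with a small loss of slope. The closest precedent we know for the first change is the neck of Hu, Huang and Liu \cite[Lemma 2.1]{HHL}, built for an explicit family of rotationally symmetric metrics on $S^2$. In one of its two stages the slope and the profile of the cross section are affine functions of a common parameter. That paper and \cite{O}, which treats a periodic path of nearly round metrics on $S^2$, both absorb the mixed Ricci term by a quadratic inequality, as we do. The radial coordinate in \eqref{e:ansatz} is familiar from Bartnik's quasi-spherical metrics \cite{B}. Stretching a path of metrics along a collar is a standard device for scalar curvature \cite{GL}, and it is combined with a fixed area form in \cite{MS}. For K\"ahler versions of the Colding--Naber construction see \cite{K} and \cite{DZ}.

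\section{Proof of Theorem \ref{t:main}}

All of the curvature computation is in the following lemma. Dots denote derivatives with respect to $t=\log r$.

\begin{lemma}\label{l:main}
Let $n\geq 3$, let $I\subset(0,1)$ be a compact interval, and let $g(a)$, $a\in I$, be a smooth family of metrics on a closed manifold $X^{n-1}$ such that:
\begin{enumerate}
\item $\Ric[g(a)]\geq (n-2)g(a)$.
\item The volume form of $g(a)$ does not depend on $a$.
\end{enumerate}
Then there is $\delta>0$ with the following property. For every smooth $I$-valued function $h(t)$ on an interval with
$$
-\delta\leq \dot h\leq 0\, ,\qquad |\ddot h|\leq\delta\, ,
$$
the metric $\bar g=h^{-2}dr^2+r^2g(h)$ has nonnegative Ricci curvature.
\end{lemma}

\begin{proof}
Consider any metric $d\rho^2+\gamma_\rho$, with unit normal $\nu=\partial_\rho$ and shape operator $S=\frac12\gamma^{-1}\partial_\rho\gamma$. For $w$ tangent to a slice, the traced Riccati, Codazzi and Gauss equations read
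\begin{align*}
\overline{\Ric}(\nu,\nu)&=-\tr(\partial_\rho S)-\tr(S^2)\, ,\\
\overline{\Ric}(\nu,w)&=(\dv S)(w)-w(\tr S)\, ,\\
\overline{\Ric}(w,w)&=\Ric[\gamma](w,w)-\gamma\big((\partial_\rho S+(\tr S)S)w,w\big)\, .
\end{align*}
In our case $\partial_\rho=h\,\partial_r=\frac hr\,\partial_t$ and $\gamma=r^2g(h)$. Put $K=\frac12g^{-1}\partial_ag$, which is trace free by the second hypothesis, and put $A=\Id+\dot hK$. Then
$$
S=\frac hrA\, ,\qquad \partial_\rho S=\frac{h}{r^2}\big((\dot h-h)A+h\dot A\big)\, ,\qquad \tr A=n-1\, ,
$$
where $\dot A=\ddot hK+\dot h^2\partial_aK$. Substituting, and taking norms, inner products and divergences with respect to $g(h)$, we get
\begin{align}
\overline{\Ric}(r\nu,r\nu)&=-(n-1)h\dot h-h^2\dot h^2|K|^2\, ,\label{e:rr}\\
\overline{\Ric}(r\nu,w)&=h\dot h\,(\dv K)(w)\, ,\label{e:rw}\\
\overline{\Ric}(w,w)&=\Ric[g(h)](w,w)-\big\langle\big(((n-2)h^2+h\dot h)A+h^2\dot A\big)w,w\big\rangle\, .\label{e:ww}
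\end{align}

Take $\delta\leq 1$ and write $\mu=-\dot h\in[0,\delta]$. By compactness of $I\times X$, the tensors $K$, $\dv K$ and $\partial_aK$ are bounded. In particular $A-\Id$ and $\dot A$ are $O(\delta)$, so \eqref{e:ww} is at least $\big((n-2)(1-h^2)-O(\delta)\big)|w|^2$. Since $h$ and $1-h^2$ are bounded away from zero, there are $\kappa,C>0$, depending only on the family $g(a)$, such that for all $x\in\RR$
$$
\overline{\Ric}(xr\nu+w,xr\nu+w)\geq(\kappa-C\delta)\big(\mu x^2+|w|^2\big)-2C\mu|x||w|\, .
$$
Now $2\mu|x||w|\leq\sqrt\delta\,\big(\mu x^2+|w|^2\big)$, so the right side is nonnegative once $C(\delta+\sqrt\delta)\leq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:ricci} and Myers' theorem, every $X_s$ has diameter at most $\pi$. For $\alpha=1,2,\ldots$ set $a_\alpha=\frac{\alpha}{\alpha+1}$ and $I_\alpha=[a_\alpha,a_{\alpha+1}]$.

\medskip
\noindent{\bf Step 1: The cross sections.}
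Fix a dense sequence $s_1,s_2,\ldots$ in $\Omega$. Let $c:[\frac12,1)\to\Omega$ be a smooth curve whose restriction to $I_\alpha$ is a loop based at $s_0$, constant near its ends, that passes through $s_1,\ldots,s_\alpha$.

We fix the volume form by Moser's argument \cite{Mo}. Let $dv_a$ be the volume measure of $g_{c(a)}$ and write $\partial_a\,dv_a=f_a\,dv_a$. By \eqref{e:volume}, $f_a$ has mean zero. Hence $\Delta u_a=-f_a$ has a unique solution of mean zero on $X_{c(a)}$, and it is smooth in $a$. The flow $\phi_a$ of the time dependent field $\nabla u_a$ satisfies
$$
\partial_a(\phi_a^*dv_a)=\phi_a^*\big((f_a+\Delta u_a)\,dv_a\big)=0\, .
$$
Thus the metrics $g(a)=\phi_a^*g_{c(a)}$ satisfy the hypotheses of Lemma \ref{l:main} on each $I_\alpha$. Let $\delta_\alpha$ be the resulting constant, decreased if necessary so that $\delta_\alpha|\partial_ag|\leq 1/\alpha$ on $I_\alpha\times X$.

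\medskip
\noindent{\bf Step 2: The space $Y$.}
Choose $0=t_1>t_2>\cdots\to-\infty$ and a smooth nonincreasing function $h:\RR\to[\frac12,1)$ with
$$
h=a_\alpha\ \text{ on }[t_\alpha-1,t_\alpha+1]\, ,\qquad |\dot h|,|\ddot h|\leq\delta_\alpha\ \text{ on }[t_{\alpha+1},t_\alpha]\, .
$$
To do so, take for each $\alpha$ any smooth monotone transition from $a_{\alpha+1}$ down to $a_\alpha$ that is constant near its ends, and stretch it over a long enough interval. Note that $h=\frac12$ for $t\geq 0$, and that
\begin{align}\label{e:slow}
h(t)\to 1\quad\text{and}\quad\sup_X|\partial_t\,g(h(t))|\to 0\qquad\text{as }t\to-\infty\, .
\end{align}
By Lemma \ref{l:main}, the metric \eqref{e:ansatz} on $(0,\infty)\times X$ has $\Ric\geq 0$. Let $(Y,d_Y)$ be its completion. The slice at radius $r$ has diameter at most $\pi r$, and $\frac12\leq h<1$. So $Y$ is a proper length space obtained by adding one point $p$ at $r=0$, the function $r$ is $1$-Lipschitz, and the radial segment from radius $r$ to $p$ has length at most $2r$.

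\medskip
\noindent{\bf Step 3: The manifolds $M_\alpha$.}
Let $r_\alpha=e^{t_\alpha}$. For $r_\alpha/2<r<2r_\alpha$ we have
$$
\bar g=d\rho^2+\rho^2a_\alpha^2\,g(a_\alpha)\, ,\qquad \rho=r/a_\alpha\, ,
$$
and $g(a_\alpha)$ is isometric to $g_{s_0}$. Take $N_\epsilon$ from Definition \ref{d:closable} with $1-\epsilon=a_\alpha^2$. After shrinking $N_\epsilon$ by a large factor, we may assume that it agrees with this cone outside a compact core of intrinsic diameter at most $r_\alpha$, and that the conical part includes $\{r>r_\alpha/2\}$. Let $D_\alpha\subset N_\epsilon$ be the compact domain bounded by $\{r=r_\alpha\}$. It consists of the core and of radial segments of length at most $2r_\alpha$, so its intrinsic diameter is at most $5r_\alpha$.

Form $(M_\alpha,g_\alpha)$ by replacing $\{r\leq r_\alpha\}\subset Y$ with $D_\alpha$, and pick $p_\alpha\in D_\alpha$. The two metrics agree near $\{r=r_\alpha\}$, so $M_\alpha$ is smooth and complete with $\Ric\geq 0$. Collapsing $D_\alpha\subset M_\alpha$ or $\{r\leq r_\alpha\}\subset Y$ to a point gives the same pointed length space, and in each case it changes distances by at most $5r_\alpha$. Therefore $(M_\alpha,g_\alpha,p_\alpha)\stackrel{GH}{\rightarrow}(Y,d_Y,p)$. For large $\alpha$ the ball $B_1(p_\alpha)$ contains the fixed region $\{\frac18<r<\frac14\}$ of $Y$, which gives \eqref{e:noncollapsed}.

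\medskip
\noindent{\bf Step 4: The tangent cones.}
Let $\lambda_i\to 0$ and $b_i=h(\log\lambda_i)$. After the substitution $r\mapsto\lambda_ir$, the metric $\lambda_i^{-2}\bar g$ is \eqref{e:ansatz} with $h(t)$ replaced by $h(t+\log\lambda_i)$. We compare it with the cone metric $dr^2+r^2g(b_i)$. Fix $0<\eta<R$. By \eqref{e:slow}, the ratio of the two metrics tends to $1$ uniformly on $\{\eta\leq r\leq 3R\}$.

For either metric, a minimizing geodesic between two points of $\{r\leq R\}$ has length at most $4R$, and so stays in $\{r\leq 3R\}$. If it meets $\{r\leq\eta\}$, replace the part between its first and last visits by two radial segments through $p$. These have total length at most $4\eta$ in both metrics, and the rest of the curve lies in $\{\eta\leq r\leq 3R\}$. Hence the two distance functions differ on $\{r\leq R\}$ by at most $4\eta+o(1)$ as $i\to\infty$. As $\eta$ and $R$ are arbitrary, the sequences $(Y,\lambda_i^{-1}d_Y,p)$ and $C(X_{c(b_i)})$ have the same pointed limits along every subsequence.

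The family $\{X_s\}$ is precompact by \eqref{e:ricci} and Gromov's theorem \cite{G}. For cross sections of diameter at most $\pi$, the formula
$$
d\big((r,z),(r',z')\big)^2=r^2+r'^2-2rr'\cos d_Z(z,z')
$$
shows that $C(Z)$ depends continuously on $Z$, and that the pointed cone determines $Z$. Also $h$ takes every value in $[\frac12,1)$, so every sequence $b_i\to 1$ in this interval comes from some $\lambda_i\to 0$. Thus $\overline\Omega_{Y,p}$ is exactly the set of limits of sequences $X_{c(b_i)}$ with $b_i\to 1$. Finally, $c([b,1))$ is dense in $\Omega$ for every $b\in[\frac12,1)$, and $X_s$ is continuous in $s$. Therefore
$$
\overline\Omega_{Y,p}=\bigcap_{\frac12\leq b<1}\overline{\{X_{c(a)}:b\leq a<1\}}=\overline{\{X_s\}}\, .\qedhere
$$
\end{proof}

\end{document}
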